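# A short proof of $C^{1+\mathrm{ac}}$ path-connectedness for $\mathbb Z^d$-actions in dimension one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V$ be $[0,1]$ or $\mathbb R/\mathbb Z$. All homeomorphisms preserve orientation, and AC means absolutely continuous. A $C^1$ diffeomorphism $f$ is of class $C^{1+\mathrm{ac}}$ if $Df$ is AC, and we then write $Lf=D\log Df\in L^1$. The $C^{1+\mathrm{ac}}$ topology is given by the distance
$$\|f-g\|_{C^1}+\|Lf-Lg\|_1 .$$
An *action* of $\mathbb Z^d$ is a tuple $(f_1,\dots,f_d)$ of commuting diffeomorphisms, called its *generators*.

**Theorem.** *Every $C^{1+\mathrm{ac}}$ action of $\mathbb Z^d$ on $V$ is joined, by a continuous path of $C^{1+\mathrm{ac}}$ actions, to an action by rotations (the trivial action if $V=[0,1]$). Except possibly at its endpoint, the path consists of conjugates of the given action by AC homeomorphisms with AC inverses.*

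Actions by rotations are joined to one another by moving the angles. Hence **the space of $C^{1+\mathrm{ac}}$ actions of $\mathbb Z^d$ on $V$ is path-connected**. This contains the main theorem (Theorem A) of the source paper [EN1], which joins any two $C^2$ actions by a path of $C^{1+\mathrm{ac}}$ actions.

### Previous results

Navas proved path-connectedness in class $C^1$ [N1], and treated $C^{1+\mathrm{ac}}$ circle actions with an irrational rotation number [N2]. Bonatti and Eynard-Bontemps proved connectedness for $C^\infty$ actions on the interval [BE].

Eynard-Bontemps and Navas [EN1] prove Theorem A using Szekeres vector fields, Sternberg–Yoccoz linearization, and an inequality relating the Mather invariant to the asymptotic variation. They construct several kinds of deformation and glue infinitely many of them with norm control. In [EN2] they remove the $C^2$ hypothesis. That is the best result I know. As I recall it, its proof still uses generating vector fields, asymptotic variation, and a distinction between cyclic actions and actions contained in flows. I had no access to the literature, so all comparisons and references beyond [EN1] are from memory.

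### What is new

We conjugate by homeomorphisms that are merely AC. Multipliers and Mather invariants are obstructions to $C^1$ conjugacy, and these more general conjugacies need not preserve them. The theorem then reduces to showing that one convex functional has infimum zero (§2). When there are fixed points, a single explicit formula, (3) below, does this.

The proof uses no Mather invariant, no linearization theorem, no regularity theory of vector fields, and no gluing of paths over subintervals. The same formula handles hyperbolic and parabolic fixed points, and cyclic and non-cyclic groups. Rational rotation numbers are handled by a telescoping sum.

Several ingredients are borrowed, and all of them are proved here. Averaging and interpolating logarithmic derivatives come from [N1, N2, EN1], where the singular conjugacies $x\mapsto x^\alpha$ also appear. Lemma 2 is a weak form of the theorems of Szekeres [S] and Kopell [K], proved by a classical Koenigs–Lévy type limit. The irrational case streamlines [N2] and uses the ergodicity theorem of Herman and Katok (see [H]).

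The second result of [EN1], Theorem B, is a separate statement about the $C^2$ topology. The appendix proves it for completeness, with no claim of novelty.

### Results used without proof

Besides textbook analysis and the basic properties of rotation numbers, we use two facts.

* If $h$ is an AC homeomorphism of $V$ with $Dh>0$ a.e., then $h^{-1}$ is AC. Both maps preserve null sets, precomposition by either preserves absolute continuity, and the chain rule (a.e.) and the change of variables formula hold.
* **Denjoy's theorem** [D]. A $C^1$ circle diffeomorphism with derivative of bounded variation and no periodic point is topologically conjugate to an irrational rotation.

## 2. Weights give paths

Fix a $C^{1+\mathrm{ac}}$ action $(f_1,\dots,f_d)$. For a measurable function $u:V\to\mathbb R$ and a diffeomorphism $g$, put
$$c_g(u)=\log Dg+u\circ g-u .$$
Call $u$ a **weight** if $e^u$ is integrable and each $c_{f_i}(u)$ agrees a.e. with an AC function on $V$. We identify $c_{f_i}(u)$ with that function. The weight itself may be discontinuous and unbounded. Its **defect** is
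$$E(u)=\max_i\|Dc_{f_i}(u)\|_1 .$$
The exponential is convex and $c_g$ is affine. So the weights form a convex set containing $0$, and $E$ is convex on this set.

**Proposition 1.** *If $\inf E=0$, the Theorem holds for the action.*

**Proof.** Throughout, $g$ denotes any generator.

*Step 1: a weight gives an action.* Put
$$h_u(x)=\frac{\int_0^x e^u}{\int_0^1e^u},\qquad g_u=h_u\,g\,h_u^{-1}.$$
Then $h_u$ is an AC homeomorphism of $V$ with AC inverse. So $g_u$ is AC, and the chain rule gives, almost everywhere,
$$\log Dg_u=c_g(u)\circ h_u^{-1}. \tag{1}$$
The right side is AC, and in particular continuous. Since $g_u$ is the integral of its derivative, it is a $C^1$ diffeomorphism and (1) holds everywhere. Thus the maps $(f_i)_u$ form a $C^{1+\mathrm{ac}}$ action, and by change of variables
$$\|Lg_u\|_1=\|Dc_g(u)\|_1\le E(u). \tag{2}$$

*Step 2: a segment of weights gives a continuous path.* Let $u_t=(1-t)u_0+tu_1$, and write $h_t,g_t$ for $h_{u_t},g_{u_t}$. Since $e^{u_t}\le e^{u_0}+e^{u_1}$, dominated convergence shows that $t\mapsto Dh_t$ is continuous in $L^1$. Hence $h_t$ and $h_t^{-1}$ vary continuously in the uniform topology. By (1), $g_t$ varies continuously in the $C^1$ topology.

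Differentiating (1) gives $Lg_t=P_t\big(Dc_g(u_t)\big)$, where
$$P_t\varphi=(\varphi/Dh_t)\circ h_t^{-1}$$
is a surjective linear isometry of $L^1$. As $Dc_g(u_t)$ is affine in $t$, it suffices to show that $P_t\varphi\to P_s\varphi$ as $t\to s$, for a dense set of $\varphi$.

Take $\varphi=\psi\,Dh_s$ with $\psi$ continuous. These functions are dense, being the preimages under $P_s$ of the continuous functions. Since $P_t(\psi\,Dh_t)=\psi\circ h_t^{-1}$,
$$\|P_t\varphi-P_s\varphi\|_1\le\|\psi\|_\infty\|Dh_s-Dh_t\|_1+\|\psi\circ h_t^{-1}-\psi\circ h_s^{-1}\|_\infty\longrightarrow0 .$$

*Step 3: the endpoint.* Choose weights $u_0=0,u_1,u_2,\dots$ with $E(u_n)\to0$. Interpolate linearly to get $u_t$ for $t\in[0,\infty)$. This gives a continuous path of actions starting at the given one.

By (2) and convexity, $\|Lg_t\|_1\to0$ as $t\to\infty$. Since $Dg_t$ takes the value $1$ somewhere, $Dg_t\to1$ uniformly. On the interval, it follows that $g_t\to\mathrm{id}$.

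On the circle, $g_t$ has the same rotation number $\alpha$ as $g$. The translation number of a lift lies between its least and greatest displacements, so $g_t(x_t)=x_t+\alpha$ for some $x_t$. Hence $g_t$ tends to the rotation by $\alpha$.

In both cases the path extends continuously to $[0,\infty]$ in the $C^{1+\mathrm{ac}}$ topology. ∎

It remains to prove that $\inf E=0$ for every action.

## 3. Generators with fixed points

**Lemma 2.** *Let $f$ be a $C^{1+\mathrm{ac}}$ diffeomorphism of $[a,b]$ with no fixed point in $I=(a,b)$. There is an increasing $C^1$ diffeomorphism $\theta:I\to\mathbb R$ such that every $C^1$ diffeomorphism $g$ of $[a,b]$ commuting with $f$ satisfies $\theta\circ g=\theta+\tau(g)$ for some constant $\tau(g)$.*

**Proof.** Replacing $f$ by $f^{-1}$ if necessary, assume $f(x)<x$ on $I$. Fix $x_0\in I$ and set
$$v(x)=\lim_{n\to\infty}\log\frac{Df^n(x)}{Df^n(x_0)}=\sum_{n\ge0}\big(\log Df(f^nx)-\log Df(f^nx_0)\big).$$
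On $K=[f^m x_0,f^{-m}x_0]$, the $n$-th term is bounded in absolute value by $\int_{f^nK}|Lf|$. These bounds sum to at most $2m\|Lf\|_1$, because $K$ consists of $2m$ fundamental intervals of $f$. Such intervals $K$ exhaust $I$, so $v$ is well defined and continuous on $I$.

If $g$ commutes with $f$, then $Df^n(gx)\,Dg(x)=Dg(f^nx)\,Df^n(x)$. Dividing by $Df^n(x_0)$ and letting $n\to\infty$ gives
$$e^{v(gx)}Dg(x)=Dg(a)\,e^{v(x)} .$$
So the $C^1$ coordinate $H(x)=\int_{x_0}^xe^v$ satisfies $H\circ g=A_g\circ H$, where $A_g$ is an affine map of $\mathbb R$ with slope $Dg(a)$. Each $A_g$ commutes with $A_f$, and $A_f$ has no fixed point in $H(I)$.

If $A_f$ is a translation, it is a nontrivial one, so every $A_g$ is a translation. Take $\theta=H$. Otherwise $A_f$ has a unique fixed point $p\notin H(I)$, which every $A_g$ fixes. Take $\theta=\pm\log|H-p|$, with the sign that makes it increasing.

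In both cases $\theta(I)$ is an interval mapped onto itself by a nontrivial translation, so it is $\mathbb R$. ∎

The lemma also applies to an open arc of the circle whose two ends coincide, by cutting the circle at that point.

**Proposition 3.** *If every generator has a fixed point, then $\inf E=0$.*

**Proof.** Let $F=\bigcap_i\operatorname{Fix}(f_i)$. Call *gap* any component of any of the sets $V\setminus\operatorname{Fix}(f_i)$.

*The ends of a gap lie in $F$.* Suppose that an end $a$ of a gap $I$ of $f_i$ lies in a gap $J$ of $f_j$. The map $f_i$ permutes the gaps of $f_j$ and fixes $a$, so it preserves $J$. By Lemma 2 it is conjugate on $J$ to a translation. Since it fixes $a$, it is the identity on $J$. This is impossible, because $J$ meets $I$.

Thus $F\ne\emptyset$, and the gaps are exactly the components $I_1,I_2,\dots$ of $V\setminus F$. This list may be finite or empty. Every generator preserves every gap.

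*The weight.* Fix $\varepsilon>0$. Lemma 2 gives increasing $C^1$ diffeomorphisms $\theta_k:I_k\to\mathbb R$ with $\theta_k\circ f_i=\theta_k+\tau_{k,i}$. Multiplying $\theta_k$ by a small positive constant, we arrange that $|\tau_{k,i}|\le2^{-k}\varepsilon$ for all $i$. Define $u$ by
$$\boxed{\;e^u=2^{-k}\,\frac{D\theta_k}{1+\theta_k^2}\ \text{ on } I_k,\qquad e^u=1\ \text{ on }F.\;}\tag{3}$$
The integral of $e^u$ over $I_k$ is $2^{-k}\pi$, so $e^u$ is integrable.

*Its defect.* Fix $i$ and let $c=\log Df_i+u\circ f_i-u$. On $F$ we have $c=\log Df_i$. This vanishes at every non-isolated point of $F$, hence a.e. on $F$.

On $I_k$ we have $(D\theta_k\circ f_i)\,Df_i=D\theta_k$. Therefore
$$c=\psi(\theta_k)-\psi(\theta_k+\tau_{k,i}),\qquad\text{where }\psi(s)=\log(1+s^2).$$
The function $\psi'(s)=2s/(1+s^2)$ tends to $0$ at $\pm\infty$, and $\int_{\mathbb R}|\psi''|=4$. So $c$ is $C^1$ on $I_k$, tends to $0$ at both ends of $I_k$, and satisfies
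$$\int_{I_k}|Dc|=\int_{\mathbb R}|\psi'(s)-\psi'(s+\tau_{k,i})|\,ds\le4|\tau_{k,i}|\le4\cdot2^{-k}\varepsilon .$$

Let $\varphi$ equal $Dc$ on the gaps and $0$ on $F$. Then $\|\varphi\|_1\le4\varepsilon$, and $\varphi$ has integral zero over each gap. Its primitive based at a point of $F$ is therefore an AC function on $V$ that vanishes on $F$ and equals $c$ on every gap. This primitive agrees with $c$ a.e. Hence $u$ is a weight, and $E(u)\le4\varepsilon$. ∎

This proves the Theorem for the interval.

## 4. The circle

The affine operators $T_gu=u\circ g+\log Dg$ satisfy
$$T_fT_g=T_{gf},\qquad T_gu-T_gw=(u-w)\circ g,\qquad \int e^{T_gu}=\int e^u,$$
and $c_g(u)=T_gu-u$. For a generator $f$, consider the average
$$M_nu=\frac1n\sum_{k=0}^{n-1}T_{f^k}u .$$
If $e^u$ is integrable, so is $e^{M_nu}$, by convexity. For $g$ commuting with $f$, the identities above give
$$c_g(M_nu)=\frac1n\sum_{k=0}^{n-1}c_g(u)\circ f^k,\qquad c_f(M_nu)=\frac1n\,c_{f^n}(u), \tag{4}$$
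the second by telescoping.

### Case 1: every generator has a periodic point

Apply (4) with $f=f_1$. If $u$ is a weight for $(f_1^n,f_2,\dots,f_d)$, then $M_nu$ is a weight for $(f_1,f_2,\dots,f_d)$. Its defect is no larger, since precomposition by a diffeomorphism preserves total variation. The same holds for any other index.

Choose $n\geq1$ such that every $f_i^n$ has a fixed point. By Proposition 3, $\inf E=0$ for $(f_1^n,\dots,f_d^n)$. Removing the exponents one at a time gives $\inf E=0$ for $(f_1,\dots,f_d)$.

### Case 2: some generator $f$ has no periodic point

We first recall why $f$ is ergodic for Lebesgue measure. Let $B$ be a measurable set, invariant up to a null set, whose complement has positive measure. Let $x$ be a density point of the complement. By Denjoy's theorem, a homeomorphism $\phi$ with $\phi(x)=0$ conjugates $f$ to the rotation by an irrational $\alpha$.

Take a reduced fraction $p/q$ with $|\alpha-p/q|<q^{-2}$ and $q$ large, and put $J=\phi^{-1}([-2/q,2/q])$. For $0\le k<q$ we have $|k\alpha-kp/q|<1/q$, and the points $kp/q$ run through all multiples of $1/q$ modulo $1$. So the arcs $J,fJ,\dots,f^{q-1}J$ cover each point at least once and at most six times.

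It follows that, for $k<q$, the oscillation of $\log Df^k$ on $J$ is at most $\sum_{j<k}\int_{f^jJ}|Lf|\le C$, where $C=6\|Lf\|_1$. Therefore
$$|B|\le\sum_{k<q}|f^k(B\cap J)|\le e^C\,\frac{|B\cap J|}{|J|}\sum_{k<q}|f^kJ|\le6e^C\,\frac{|B\cap J|}{|J|}.$$
As $q\to\infty$, the arc $J$ shrinks to $x$ and the right side tends to $0$. So $|B|=0$, which proves ergodicity.

Now consider the isometry $U\varphi=(\varphi\circ f)\,Df$ of $L^1$ and the averages $S_n=\frac1n\sum_{k<n}U^k$. By telescoping, $S_n\varphi\to0$ for every $\varphi$ in the range of $1-U$. Since $\|S_n\|\le1$, the same holds on the closure of that range.

A function in $L^\infty$ that annihilates this range is $f$-invariant, hence constant by ergodicity. By the Hahn–Banach theorem, the closure of the range therefore contains every $L^1$ function of integral zero. In particular it contains each $Lf_i$.

By (4), the averages $M_n0$ of the zero function are weights, and
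$$E(M_n0)=\max_i\|S_n(Lf_i)\|_1\longrightarrow0 .$$

Thus $\inf E=0$ in every case, and Proposition 1 completes the proof of the Theorem. ∎

## Appendix. Connectedness in class $C^2$

Nothing above depends on this appendix. The reduction follows [BE, EN1], and I recall the averaging along the flow from [EN2].

**Theorem B of [EN1].** *The space of $C^2$ actions of $\mathbb Z^d$ on $[0,1]$ is connected in the $C^2$ topology.*

**Proof.** *Reduction.* Call a point *flat* if every generator has there the 2-jet of the identity. Keep the action on finitely many components of the set of non-flat points, and make it trivial elsewhere. By uniform continuity of the $D^2f_i$, the resulting $C^2$ actions approximate the given one.

The closure of a path component is connected. So it suffices to join the action on the closure of one such component to the trivial action, by a $C^2$ path along which flat endpoints stay flat. We may thus assume that $(0,1)$ contains no flat point. Then the common fixed set $F$ is discrete in $(0,1)$. Let $\Gamma$ be the group generated by the $f_i$, and fix $f\in\Gamma\setminus\{\mathrm{id}\}$.

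*Flows on gaps.* Let $I=(a,b)$ be a gap on which $f$ is nontrivial. By §3, $f$ has no fixed point in $I$. Lemma 2 gives a flow $f^t=\theta^{-1}(\theta+t\tau(f))$ on $I$, with generator $X=\tau(f)/D\theta$. Each $g\in\Gamma$ equals some $f^{s(g)}$ on $I$.

In the coordinate $H$, the map $f^t$ is affine with slope $Df(a)^t$. Hence, for $|t|\le1$,
$$|\log Df^t(x)-t\log Df(a)|=|v(x)-v(f^tx)|\le C|x-a|, \tag{5}$$
with $C$ independent of the gap. Indeed, if $f<\mathrm{id}$ on $I$, the intervals between $f^nx$ and $f^{n+t}x$, for $n\ge0$, have disjoint interiors and lie in $[a,f^{-1}x]$, and $Lf$ is bounded. If $f>\mathrm{id}$, use $f^{-1}$.

By (5) and the group law, $Df^t(x)\to Df(a)^t$ as $x\to a$, locally uniformly in $t$. Also $X\circ f^t=X\,Df^t$, so
$$g(x)-x=X(x)\int_0^{s(g)}Df^t(x)\,dt. \tag{6}$$
Thus $Dg(a)=Df(a)^{s(g)}$. If $Df(a)=1$, then $(g(x)-x)/(f(x)-x)\to s(g)$, so $D^2g(a)=s(g)D^2f(a)$. Consequently, if $a$ is not flat, then $f$ has a nontrivial 2-jet at $a$, and the 2-jets of $f$ and $g$ at $a$ determine $s(g)$.

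The same holds at $b$ for the flow constructed from that end. Both flows give the same $s(g)$, since $m\,s(g)>n$ exactly when $g^mf^{-n}$ moves points of $I$ in the same direction as $f$. Passing from each gap to its neighbours, we find that $f$ is nontrivial on all gaps and that $s(g)$ does not depend on the gap. So $s:\Gamma\to\mathbb R$ is an injective homomorphism.

*Cyclic case.* If $\Gamma=\langle\gamma\rangle$, deform $\gamma$ along $(1-t)\gamma+t\,\mathrm{id}$, and deform the $f_i$ as the corresponding powers. Flat endpoints stay flat.

*Dense case.* Otherwise $s(\Gamma)$ is dense. The two flows on each gap then coincide, so (5) holds at both ends. Hence $u=\int_0^1\log Df^t\,dt$ extends continuously to $[0,1]$, with value $\frac12\log Df$ on $F$. By (6) with $g=f$, the field $X$ extends continuously by $0$ on $F$.

So $h=h_u$ is a $C^1$ diffeomorphism, and $Y=(X\,Dh)\circ h^{-1}$ is continuous. For $x\notin F$,
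$$\log|Y(h(f^rx))|=\text{const}+\int_r^{r+1}\log|X(f^tx)|\,dt .$$
Differentiating at $r=0$ gives $DY=(\log Df)\circ h^{-1}$ off $h(F)$. This identity extends to all of $[0,1]$, since $F$ is discrete in $(0,1)$. Thus $Y$ is $C^2$, with zero 2-jet at flat endpoints.

The conjugate $g_u=hgh^{-1}$ is the time-$s(g)$ map of $Y$, so $c_g(u)=(\log Dg_u)\circ h$ is $C^1$. By (1),
$$\log Dg_{tu}=\big((1-t)\log Dg+t\,c_g(u)\big)\circ h_{tu}^{-1}.$$
The right side varies continuously in $C^1$, and has zero 1-jet at flat endpoints. This gives a $C^2$ path from the given action to one contained in the flow of $Y$. Scaling $Y$ to $0$ then leads to the trivial action. Both paths keep flat endpoints flat. ∎
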